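\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1}: \textit{#2}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Norm}{N}
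\DeclareMathOperator{\Cent}{C}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Z}{Z}

\title{An Odd Order Theorem for Fusion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a saturated fusion system on a finite $p$-group $P$, with $p$ odd. We prove that if $\Aut_\F(P)$ has odd order then $\F$ is $p$-soluble, hence constrained. Thus every exotic fusion system at an odd prime has an involution in $\Aut_\F(P)$. We deduce that the Glauberman--Thompson theorem on self-normalizing Sylow subgroups holds for fusion systems at the remaining prime $3$, and we extend the solubility theorem of Guralnick, Malle and Navarro to fusion systems. The main step shows that a minimal normal subgroup of $\Norm_\F(J(P))$ is normal in $\F$ whenever $\Aut_\F(P)$ induces a group of odd order on it.
\end{abstract}

\section{Introduction}

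For an odd prime $p$, a finite group with a small Sylow $p$-normalizer is far from simple. Glauberman and Thompson showed that if $p\geq 5$ and $\Norm_G(P)/\Cent_G(P)$ is a $p$-group, where $P\neq 1$ is a Sylow $p$-subgroup of $G$, then $G$ has a normal subgroup of index $p$ (see \cite[X.8.13]{hb}). Guralnick, Malle and Navarro \cite{gmn} dealt with $p=3$, and proved that for $p\geq5$ a group with a self-normalizing Sylow $p$-subgroup is soluble. The composition factors of $G$ were later described when $\Norm_G(P)$ has odd order, by Guralnick, Navarro and Tiep \cite{gnt}, and when the automizer of $P$ has odd order, by Xu and Zhou \cite{xz}.

The last three papers reduce to simple groups and inspect them, so they do not cover exotic fusion systems. These are plentiful for odd $p$, and it is a standing problem to understand where they can occur (see \cite[Section III.7]{ako} and \cite{ps}). The best general result in this direction that we know of comes from the transfer theorem of D\'iaz, Glesser, Mazza and Park \cite{dgmp2}: if $p\geq 5$ and $\Aut_\F(P)$ is a $p$-group, then the focal subgroup of $\F$ is proper in $P\neq 1$. That theorem is not available for $p=3$. To our knowledge the case $p=3$ has remained open, as has the question, for any odd $p$, of whether such a system can be exotic. We settle both, under a weaker hypothesis.

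\begin{thma}\label{oddorder}
Let $p$ be odd, and let $\F$ be a saturated fusion system on a finite $p$-group $P$. If $\Aut_\F(P)$ has odd order then $\F$ is $p$-soluble. Consequently $\F$ is constrained, and is not exotic.
\end{thma}

Here $p$-solubility is meant in the sense of Craven \cite{craven}. Nothing is assumed about the automizers of proper subgroups, and these may involve $\SL_2(p)$ (Example \ref{qdexample}), so the ZJ-theorem of Kessar and Linckelmann \cite{kl} does not apply. Theorem \ref{oddorder} shows, for instance, that a $p$-group of odd order with no automorphism of order $2$ carries only constrained saturated fusion systems. It also gives the following.

\begin{thma}\label{selfnorm}
Let $p$ be odd, and let $\F$ be a saturated fusion system on a finite $p$-group $P\neq 1$ such that $\Aut_\F(P)$ is a $p$-group. Then the focal subgroup of $\F$ is proper in $P$. If $p\geq 5$ then $\F$ is the fusion system of a finite soluble group.
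\end{thma}

The hypothesis of Theorem \ref{oddorder} passes to quotients. By the theory of quotients and $p$-soluble systems in \cite{craven}, it is therefore enough to produce one non-trivial normal subgroup, and we can say where to find it. Write $J(P)$ for the subgroup generated by the elementary abelian subgroups of $P$ of largest order.

\begin{thma}\label{local}
Let $p$ be odd, let $\F$ be a saturated fusion system on a finite $p$-group $P$, and let $Y$ be a minimal normal subgroup of $\Norm_\F(J(P))$. If $\Aut_\F(P)$ induces a group of odd order on $Y$, then $\F=\Norm_\F(Y)$.
\end{thma}

When $Y$ is central in $\Norm_\F(J(P))$, this is a form of a theorem of Glauberman, proved for fusion systems in \cite{dgmp1}.

Our tool for proving normality is the argument of \cite[Proposition 3.4]{craven}, credited there to Aschbacher: whatever stabilizes an invariant series of a centric, radical subgroup lies inside that subgroup. We apply it just above a largest place where invariance fails, and an involution appears. Extremal choices of this kind go back to Goldschmidt \cite{goldschmidt}, and Oliver \cite{oliver} has used them for weakly closed abelian subgroups of fusion systems. We also borrow from the amalgam method: a count as in Stellmacher's $qrc$-lemma \cite{stellmacher}, a minimal choice as in the $L$-lemma of \cite{pps}, and a configuration close to the nearly quadratic actions of \cite{mss}. The proofs depend on the classification of the finite simple groups, through the results quoted in Section \ref{prelims} and through \cite{gmn}.

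Sections \ref{fusion} and \ref{prelims} collect what we need about fusion systems and groups, and Section \ref{quadratic} bounds quadratic action in groups with odd Sylow normalizer. In Section \ref{weak} we show that $Y$ is weakly closed. Section \ref{strong} extracts a configuration from a weakly closed subgroup that is not normal, and Section \ref{noobs} rules it out. The theorems are deduced in Section \ref{final}. Throughout, $p$ is an odd prime, groups are finite, and maps act on the right.

\section{Fusion Systems}
\label{fusion}

We use the definitions of \cite{craven}. In this article $\F$ always denotes a saturated fusion system on a $p$-group $P$, and $\theta_g$ is conjugation by $g$. A subgroup $Q$ is \emph{normal} in $\F$ if $\F=\Norm_\F(Q)$, and $\Orth_p(\F)$ is the largest such subgroup. The following facts are standard (see \cite[Part I]{ako}).
\begin{enumerate}
\item If $Q$ is fully normalized, then $\Aut_P(Q)$ is a Sylow $p$-subgroup of $\Aut_\F(Q)$, and each $\alpha\in\Aut_\F(Q)$ extends in $\F$ to $N_\alpha=\{g\in\Norm_P(Q):\alpha^{-1}\theta_g\alpha\in\Aut_P(Q)\}$.
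\item For every $Q\leq P$, some $\F$-morphism $\Norm_P(Q)\to P$ takes $Q$ to a fully normalized subgroup.
\item (Alperin's fusion theorem.) Every isomorphism in $\F$ is a composite of restrictions of $\F$-automorphisms of $\F$-centric, $\F$-radical subgroups.
\end{enumerate}

The system $\F$ is \emph{$p$-soluble} if factoring out $\Orth_p$ repeatedly leads to the system on the trivial group. It is \emph{constrained} if $\Orth_p(\F)$ contains its centralizer in $P$.

\begin{thm}[{\cite[Section 5 and Theorem E]{craven}, \cite[Proposition C]{bcglo}}]\label{soluble}
If $Q$ is normal in $\F$ then $\F/Q$ is saturated, and $\Aut_{\F/Q}(P/Q)$ is a quotient of $\Aut_\F(P)$. If $\F$ is $p$-soluble then it is constrained, and $\F=\F_P(G)$ for a group $G$ with Sylow $p$-subgroup $P$ and $\Cent_G(\Orth_p(G))\leq\Orth_p(G)$.
\end{thm}

Next comes the form that we need of the argument in \cite[Proposition 3.4]{craven}.

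\begin{lem}\label{chain}
Let $Y$ be an abelian normal subgroup of $P$, and let $E$ be $\F$-centric and $\F$-radical. If $E\cap Y$ is $\Aut_\F(E)$-invariant then $Y\leq E$.
\end{lem}
\begin{proof}
The $\F$-automorphisms of $E$ that centralize both $E\cap Y$ and $E/(E\cap Y)$ form a normal $p$-subgroup of $\Aut_\F(E)$, so they are inner. They include those induced by $\Norm_Y(E)$. Hence $\Norm_Y(E)\leq E\Cent_P(E)=E$, so $E$ is self-normalizing in the $p$-group $EY$, and $Y\leq E$.
\end{proof}

\begin{lem}\label{onepoint}
Let $Q$ be fully normalized, let $R\leq Q$ be normal in $\Norm_P(Q)$, and let $A\leq \Norm_P(Q)$. Suppose that every element of $\Aut_\F(Q)$ that extends in $\F$ to $QA$ normalizes $R$. Then $R$ is the only $\Aut_\F(Q)$-conjugate of $R$ that is normalized by $A$.
\end{lem}
\begin{proof}
Let $\Gamma_0$ be the stabilizer of $R$ in $\Aut_\F(Q)$; it has $\Aut_P(Q)$ as a Sylow $p$-subgroup. If $A$ normalizes $R\gamma^{-1}$ then $\Aut_A(Q)^\gamma\leq\Gamma_0$, so $\Aut_A(Q)^{\gamma\delta}\leq \Aut_P(Q)$ for some $\delta\in\Gamma_0$. Then $\gamma\delta$ extends to $QA$, and so $\gamma\in\Gamma_0$.
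\end{proof}

\section{Preliminaries}
\label{prelims}

Call a group \emph{$p$-odd} if the normalizer of a Sylow $p$-subgroup has odd order. When $G$ is a $p$-odd group, $S$ will denote one of its Sylow $p$-subgroups. Quotients of $G$, and subgroups of $G$ containing $S$, are again $p$-odd.

\begin{lem}\label{basic}
A $p$-odd group $G$ has no subgroup of index $2$, and no non-trivial element of $\Z(S)$ is inverted in $G$.
\end{lem}
\begin{proof}
The first claim follows from the Frattini argument. The second holds because elements of $\Z(S)$ that are conjugate in $G$ are conjugate in $\Norm_G(S)$.
\end{proof}

\begin{thm}[Guralnick, Navarro and Tiep {\cite[Theorem A]{gnt}}]\label{gnt}
Every non-abelian composition factor of a $p$-odd group has order divisible by $p$, and either has cyclic Sylow $p$-subgroups or is $\PSL_2(p^f)$ with $p^f\equiv 3\pmod 4$.
\end{thm}

Let $L$ be a component of a $p$-odd group $G$ with $\Orth_p(G)=1$, so that $\Z(L)$ is a $p'$-group. If $L/\Z(L)\cong\PSL_2(p^f)$ then $f$ is odd; in this case we call $L$ \emph{linear} and put $w(L)=f$. Otherwise $L$ has cyclic Sylow $p$-subgroups, and we put $w(L)=1$.

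\begin{lem}\label{components}
With this notation, the following hold.
\begin{enumerate}
\item If $p=3$ then $w(L)>1$.
\item $\Out(L/\Z(L))$ has a normal $p$-complement and cyclic Sylow $p$-subgroups.
\item The $p$-rank of $\Aut(L)$ is $w(L)$ if $L$ is linear, and at most $2$ otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
If $p=3$ and $w(L)=1$ then, by Burnside's transfer theorem, every element of order $3$ of $L$ is inverted in $L$. The same is then true in the product of the $S$-conjugates of $L$. This product meets $\Z(S)$ non-trivially, contrary to Lemma \ref{basic}.

Part (ii) is clear if $L$ is linear. Otherwise $p\geq5$, and we may assume that $L/\Z(L)$ is of Lie type. Outer diagonal automorphisms of order $p$ occur only for linear and unitary groups of degree divisible by $p$, and these then have non-cyclic Sylow $p$-subgroups. So only field automorphisms contribute, and (ii) follows from \cite[Theorem 2.5.12]{gls3}.

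Part (iii) follows from (ii), together with the fact that an outer automorphism of order $p$ of $\PSL_2(p^f)$ centralizes only $p^{f/p}$ elements of a Sylow $p$-subgroup that it normalizes.
\end{proof}

Modules are finite-dimensional and written additively, and $k$ is an algebraic closure of $\Fp$. A group or element $B$ is \emph{quadratic} on $V$ if $[V,B,B]=0$. Write $\A(T)$ for the set of elementary abelian subgroups of largest order in a $p$-group $T$. If $A\in\A(T)$ normalizes an elementary abelian subgroup $U$ of $T$, then comparing $A$ with $\Cent_A(U)U$ gives
\begin{equation}\label{offender}
|U:\Cent_U(A)|\leq|A:\Cent_A(U)|.
\end{equation}
We quote five known results.

\begin{thm}\label{classical}\leavevmode
\begin{enumerate}
\item \textup{(Dickson; see \cite[Theorems 2.8.4 and 3.8.1]{gorenstein}.)} A non-trivial irreducible linear group over $k$ that is generated by two quadratic elements has degree $2$. It is some $\SL_2(p^n)$, or else $p=3$ and it is $\SL_2(5)$.
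\item \textup{(Hall and Higman; see \cite[Theorem 11.1.1]{gorenstein}.)} In a soluble irreducible linear group over $\Fp$, an element of order $p$ has a Jordan block of size at least $p-1$.
\item \textup{(McLaughlin \cite{mclaughlin}.)} An irreducible subgroup of $\GL_n(p)$ generated by transvections is $\SL_n(p)$ or $\mathrm{Sp}_n(p)$.
\item \textup{(Thompson; see \cite[Theorem A]{chermak}.)} Let $p\geq5$, and let $H$ be an irreducible linear group in characteristic $p$, generated by the conjugates of a quadratic element. If $L$ is a quasisimple normal subgroup with $\Cent_H(L)=\Z(H)$, then $L$ is of Lie type in characteristic $p$.
\item \textup{(Thompson and Timmesfeld; see \cite[9.2.3]{ks}.)} If $V$ is an elementary abelian normal subgroup of a $p$-group $T$ and $[V,J(T)]\neq1$, then some member of $\A(T)$ acts non-trivially and quadratically on $V$.
\end{enumerate}
\end{thm}

Let $x$ have order $p$ and act on a module $U$ in characteristic $p$. Write $c_x(U)$ for the number of Jordan blocks of $x$, and $b_x(U)$ for the number of size at least $2$. Neither number increases on passing to a submodule or a quotient.

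\begin{lem}\label{tensor}
Suppose that $x$ acts non-trivially on each of $U_1$, $U_2$ and $U_3$. Then $x$ is not quadratic on $U_1\otimes U_2$, and
\[ b_x(U_1\otimes U_2\otimes U_3)>c_x(U_1\otimes U_2)\geq c_x(U_1)+c_x(U_2).\]
\end{lem}
\begin{proof}
Let $J_m$ be a block of size $m$. Since $J_m\otimes J_n$ has $\min(m,n)$ blocks, we have $c_x(U_1\otimes U_2)\geq c_x(U_1)c_x(U_2)+1$, which gives the second inequality. The module $J_m\otimes J_2$ is $J_{m+1}\oplus J_{m-1}$ for $m<p$, and $J_p\oplus J_p$ for $m=p$. So $U_1\otimes U_2$ has a block of size at least $3$. Moreover, $J_m\otimes J_2$ always has a non-trivial block, and has two when $m\geq3$. As $U_3$ contains $J_2$, the first inequality follows.
\end{proof}

We recall some Clifford theory. Let $K$ be a central product of quasisimple groups $L_1,\dots,L_m$, acted on by an element $x$ of order $p$. An irreducible $kK$-module is a tensor product $U=U_1\otimes\cdots\otimes U_m$ of irreducible $kL_i$-modules. An irreducible module for $K\rtimes\gen x$ over $k$ is either induced from $K$, and so free over $\gen x$, or is the unique extension of some such $U$ whose isomorphism class is fixed by $x$. In the second case, uniqueness shows that $x$ acts factor by factor if it normalizes each $L_i$, and that it acts as the cyclic shift on a $p$th tensor power if it normalizes none of them.

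The \emph{constituents} of an $\Fp K$-module $V$ are the composition factors of $V\otimes k$. Suppose that $V$ is a module for $K\rtimes\gen x$ that is semisimple for $K$, and that $x$ fixes the class of a constituent $U$ with $e$ Galois conjugates. Then $V\otimes k$ contains an $x$-invariant copy of each conjugate, so
\begin{equation}\label{galois}
b_x(V)\geq e\,b_x(U).
\end{equation}
Notice that each $U_i$ has at most $e$ Galois conjugates.

\begin{lem}\label{steinberg}
Let $L$ be as in Lemma \ref{components}, and let $U$ be a non-trivial irreducible $kL$-module with $e$ Galois conjugates. There is an integer $r\geq1$ such that $er\geq w(L)$ and $\dim U\geq 2^r$, and such that $c_x(U)\geq r$ for every automorphism $x$ of order $p$ that fixes the class of $U$.
\end{lem}
\begin{proof}
If $w(L)=1$, take $r=1$. Otherwise $L$ is a quotient of $\SL_2(p^f)$, where $f=w(L)$. By Steinberg's tensor product theorem, $U$ is a product of Frobenius twists of non-trivial restricted modules, indexed by a subset $I$ of $\mathbb Z/f\mathbb Z$. Put $r=|I|$. As $e$ divides $f$ and $I+e=I$, we have $er\geq f$. If $x$ is inner then $c_x(U)\geq r$ by Lemma \ref{tensor}. If $x$ is outer then $I+f/p=I$, so $p$ divides $r$, and $c_x(U)\geq\lceil 2^r/p\rceil\geq r$.
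\end{proof}

\section{Quadratic Action}
\label{quadratic}

In this section $G$ is a $p$-odd group with $\Orth_p(G)=1$. Such a group can have quadratic elements, but we shall see that their fixed spaces have large codimension.

\begin{lem}\label{quadcomp}
Let $a\in G$ have order $p$, let $L$ be a component not centralized by $a$, and put $K=\gen{L^{\gen a}}$. Suppose that $a$ is quadratic on an $\Fp K\gen a$-module $V$ with $[V,K]\neq0$. Then $K=L\cong\SL_2(p^{w(L)})$, the element $a$ induces an inner automorphism of $L$, and all non-trivial $L$-composition factors of $V$ are natural modules.
\end{lem}
\begin{proof}
Let $U$ be any $K\gen a$-composition factor of $V\otimes k$ on which $K$ acts non-trivially. As $a$ has no block of size $p$, the module $U$ is not induced and $a$ is not a cyclic shift. So $K=L$, and $L$ is irreducible on $U$. The component $L$ is linear, by Lemma \ref{components}(i) if $p=3$, and by Theorems \ref{gnt} and \ref{classical}(iv) if $p\geq 5$.

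An outer automorphism of order $p$ is conjugate to a field automorphism \cite[Proposition 4.9.1]{gls3}, which would act as a cyclic shift on the Steinberg factors of $U$. So $a$ is inner. By Lemma \ref{tensor} there is just one Steinberg factor, and $a$ has a single block on it. Hence $\dim U=2$.
\end{proof}

\begin{prop}\label{quadbound}
Let $V$ be a faithful $\Fp G$-module. If $1\neq B\leq G$ is quadratic on $V$, then $|V:\Cent_V(B)|>|B|^2$.
\end{prop}
\begin{proof}
The direct sum of the composition factors of $V$ is faithful, and passing to it does not increase $|V:\Cent_V(B)|$. So we may assume that $V$ is semisimple for $G$, and hence for every subnormal subgroup.

Let $B$ be a counterexample of least order; being quadratic, it is an elementary abelian $p$-group. Suppose that $K=[K,B]\neq1$ acts semisimply on $V$, and that $B_0\leq\Cent_B(K)$. Put $W=[V,K]$. Then $[W,B_0]$ is a $KB$-submodule of $W$ centralized by $B$, and so by $K$. Hence $B_0$ centralizes $W$, and the minimality of $B$ gives
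\begin{equation}\label{small}
|W:\Cent_W(B)|\leq|\Cent_V(B_0):\Cent_V(B)|\leq|B:B_0|^2,
\end{equation}
where the last inequality is strict unless $B_0=1$.

Call an involution $i\in G$ \emph{separated} if, for each $s\in S$, either $i^s=i$ or $[V,i^s]\leq\Cent_V(i)$. The distinct $S$-conjugates of such an involution commute, and their product is an involution centralizing $S$. As $G$ is $p$-odd, it is enough to find a separated involution.

\step{1}{$B$ centralizes every component.} Suppose that $B$ does not centralize the component $L$. By Lemma \ref{quadcomp}, $L\cong\SL_2(q)$ is normalized by $B$, we have $|B:\Cent_B(L)|\leq q$, and $W=[V,L]$ is a sum of natural modules. By (\ref{small}) there are at most two of them. Let $i$ be the involution of $L$, so that $[V,i]=W$, and let $L^s\neq L$. If $W\cap W^s=0$ then $L$ centralizes $W^s$. Otherwise the perfect group $L^s$ acts non-trivially on $W\cap W^s$ and commutes with $L$, so this space is reducible for $L$. Then $W=W^s$, and the commuting involutions $i$ and $i^s$ are equal. So $i$ is separated, a contradiction.

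\medskip

It follows that $B$ acts faithfully on the Fitting subgroup $R$ of $G$, which is a $p'$-group. Choose $B_0$ of index $p$ in $B$ with $K=[\Cent_R(B_0),B]\neq1$, and choose $b\in B\setminus B_0$. For each $r\in\Cent_R(B_0)$ with $b^r\neq b$, put $K_r=\gen{b,b^r}\cap R$. Then $1\neq K_r=[K_r,b]$, and these groups generate $K$. Since $\gen{b,b^r}$ is soluble, Theorem \ref{classical}(i) shows that $p=3$, and that $[V,K_r]$ is a direct sum of $2$-dimensional $K_r$-modules, on each of which $K_r$ induces $Q_8$. By (\ref{small}), $\dim[V,K_r]$ is $2$ or $4$.

\step{2}{$\dim[V,K_r]=4$ for every $r$.} Otherwise $\Orth_2(G)$ contains an element $g$ of order $4$ such that $[V,g]$ is irreducible for $\gen g$ and of dimension $2$. By the structure of the Sylow $2$-subgroups of $\GL_n(3)$ \cite{cf}, the group $\Orth_2(G)$ permutes the summands of a decomposition $V=\bigoplus V_j$ in which all summands have dimension $2$, except perhaps one of dimension $1$. If $g$ moved a summand then $\dim[V,g]=2$ would force $g^2=1$. So $[V,g]$ is one of the $V_j$, and $g$ centralizes the others. The same applies to every conjugate of $g$, so $g^2$ is separated, a contradiction.

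\step{3}{The final contradiction.} Now (\ref{small}) gives $B=\gen b$, and $\dim[V,b]=2$. The group $K_r$ has an element inducing an automorphism of order $4$ on both summands of $[V,K_r]$, and its square $i_r$ inverts $[V,K_r]$. As $b$ centralizes $\Cent_V(K_r)$, the involution $i_r$ inverts $[V,b]$ and $V/\Cent_V(b)$, and centralizes $\Cent_V(b)/[V,b]$. The product of two such involutions is thus a unipotent element of $R$, so $i=i_r$ does not depend on $r$. It is centralized by $K$ and by $\Cent_R(b)$, and so lies in $\Z(R)$.

Since $i$ is not separated, $W'=[V,i]\cap[V,i^s]$ has dimension $2$ for some $s\in S$. Both $K_r$ and $K_r^s$ induce the unique quaternion subgroup of $\SL(W')$. On each of the other common eigenspaces of $i$ and $i^s$, one of these two groups is trivial. Hence $[K_r,K_r^s]$ contains the involution $j$ that inverts $W'$ and centralizes the other eigenspaces. Then $j\in\Z(R)$, and $[V,j]$ is irreducible for $R$, so $j$ is separated.
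\end{proof}

\section{Weak Closure}
\label{weak}

We now prove the first half of Theorem \ref{local}.

\begin{prop}\label{weakclosure}
Let $Y$ be an elementary abelian normal subgroup of $\Norm_\F(J(P))$, and suppose that $G=\Aut_\F(Y)$ is $p$-odd with $\Orth_p(G)=1$. Then $Y$ is weakly $\F$-closed.
\end{prop}
\begin{proof}
If $Y\leq T\leq P$ then $J(T)$ centralizes $Y$, by Theorem \ref{classical}(v), (\ref{offender}) and Proposition \ref{quadbound}. Hence $Y\leq\Omega_1(\Z(J(T)))$. Write $\nu(T)$ for the pair $(|A|,|J(T)|)$, where $A\in\A(T)$, and order such pairs lexicographically. If $T_1\leq T_2$ then $\nu(T_1)\leq\nu(T_2)$, with equality only if $J(T_1)=J(T_2)$.

Call $T\geq Y$ \emph{bad} if some $\F$-morphism $T\to P$ does not map $Y$ onto itself. Suppose that bad subgroups exist, and let $\nu_0$ be the largest value of $\nu$ on them.

\step{1}{A quadratic subgroup normalizing only one conjugate of $Y$.} By Alperin's fusion theorem there is $E\geq Y$ with $\nu(E)=\nu_0$ such that $\Aut_\F(E)$ does not normalize $Y$. Then $Q=J(E)$ has the same properties, and $Q=J(Q)$. Put $T=\Norm_P(Q)$. If $J(T)=Q$ then $T=P$ and $Q=J(P)$, contrary to the hypothesis on $Y$. So $\nu(T)>\nu_0$, and $T$ is not bad. Applying a suitable morphism defined on $T$, we may therefore assume that $Q$ is fully normalized.

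Put $\Gamma=\Aut_\F(Q)$ and $V=\gen{Y^\Gamma}\leq\Omega_1(\Z(Q))$. If $A\in\A(T)$ and $A\not\leq Q$, then $\nu(QA)>\nu_0$. By Lemma \ref{onepoint}, $A$ normalizes no $\Gamma$-conjugate of $Y$ other than $Y$. In particular $[V,J(T)]\neq1$, so by Theorem \ref{classical}(v) we can choose such an $A$ that is quadratic on $V$. Put $B=\Aut_A(Q)$.

Let $L$ be minimal among the subgroups of $\Gamma$ that contain $B$ and do not normalize $Y$, and put $U=\gen{Y^L}$. If $g,h\in L$ and $Y^g\neq Y^h$, then $L=\gen{B^g,B^h}$ by minimality. From now on we write $U$ additively, and replace $L$ and $B$ by their images in $\GL(U)$. Fix $g\in L$ with $Y^g\neq Y$. Then
\[ U=Y+[U,L]=Y+[U,B]+[U,B^g]=\Cent_U(B)+\Cent_U(B^g).\]
Put $U_0=\Cent_U(L)$, $\bar U=U/U_0$ and $C=\Cent_U(B)/U_0$. Then $0\neq\bar Y\leq C$, and, as $g$ was arbitrary,
\begin{equation}\label{opposite}
\bar U=C^h\oplus C^{h'}\qquad\text{whenever $h,h'\in L$ and $Y^h\neq Y^{h'}$.}
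\end{equation}
Write $q=|C|=|U:\Cent_U(B)|$. By (\ref{offender}) we have $q\leq|B|$. Put $R=\Cent_L(\bar U)$ and $B_0=B\cap R$. By (\ref{opposite}), $R$ normalizes every $L$-conjugate of $Y$.

\step{2}{If $b\in B\setminus B_0$, then $\Cent_{\bar U}(b)=[\bar U,b]=C$, and $b$ normalizes no $Y^h\neq Y$.} If $b\in B$ normalizes $Y^h\neq Y$, then $[\bar Y^h,b]\leq C^h\cap C=0$, and so $\Cent_{\bar U}(b)>C$. Suppose conversely that $\Cent_{\bar U}(b)>C$. For every $Y^h\neq Y$, the element $b$ then fixes a non-zero vector of $C^h$. By (\ref{opposite}) it normalizes $Y^h$, and so it centralizes $\bar Y^h$. Hence $b\in B_0$. This proves the step, since $[\bar U,b]\leq C$ and $|\bar U:C|=|C|$.

\step{3}{$\bar U$ is irreducible for $L$.} List the $L$-conjugates of $Y$ as $Y_1,\dots,Y_n$, and put $B_i=\Cent_{B_{i-1}}(Y_i)$, so that $B_n=1$. The group induced by $B_{i-1}$ on $Y_i$ is conjugate to a quadratic subgroup of $G$. By Proposition \ref{quadbound},
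\[ |\Cent_U(B_i):\Cent_U(B_{i-1})|\geq|Y_i:\Cent_{Y_i}(B_{i-1})|\geq|B_{i-1}:B_i|^2,\]
and the last inequality is strict if $B_i\neq B_{i-1}$. Multiplying these gives $q>|B_0|^2$, which is also true if $B_0=1$. So $m=|B:B_0|$ satisfies $m^2>q$.

If $v\in\bar U\setminus C$ then $[v,B]$ is a subgroup of $C$ of order $m$, by Step 2, and likewise for $B^g$ and $C^g$. Every non-zero submodule of $\bar U$ therefore has order at least $m^2>q$. In the dual module, $b-1$ has kernel and image $C^\perp$ for all $b\in B\setminus B_0$, so the same bound holds for non-zero quotients of $\bar U$. As $|\bar U|=q^2$, the step follows.

\step{4}{$R=1$ and $|B|=q$.} Taking commutators embeds $R$ as an $L$-submodule of $\Hom(\bar U,U_0)$. If $R\neq1$ then, by Step 3, composition with a suitable linear form on $U_0$ maps $R$ onto $\Hom(\bar U,\Fp)$. Hence
\[ |R:\Cent_R(Y)|\geq|\bar Y|\geq|Y:\Cent_Y(R)|.\]
As $R$ is quadratic on $Y$, this contradicts Proposition \ref{quadbound}. So $R=1$, and $q\leq|B|=m\leq|C|=q$.

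\step{5}{Some element of $G$ has non-square determinant.} By Step 2 and (\ref{opposite}), the $q+1$ subspaces $C^g$ and $C^{b'}$, for $b'\in B^g$, belong to distinct conjugates of $Y$ and are pairwise complementary. So they cover $\bar U$. Let $1\neq b\in B$. A non-zero vector of $C^{gb}$ lies in some $C^{b'}$, and then $Y^{gb}=Y^{b'}$, which determines $b'$. Hence $C^{gb}=C^{b'}$.

Let $\alpha_b:C^g\to C$ be the restriction of $b-1$. The equation $C^{gb}=C^{b'}$ says that $b'-1$ restricts to $\alpha_b^{-1}$ on $C$. So $n_b=b(b')^{-1}b$ acts as $\alpha_b$ on $C^g$ and as $-\alpha_b^{-1}$ on $C$. Fix $1\neq a\in B$. Then $h_b=n_a^{-1}n_b$ normalizes $C$, and hence $Y$, and acts on $C$ as $\alpha_a^{-1}\alpha_b$. As $b$ varies, these maps take a given non-zero vector to every non-zero vector of $C$. Therefore $\bar Y=C$. Since $h_b$ centralizes $Y\cap U_0$, its determinant on $Y$ is
\[ D(b)=\det(\alpha_a^{-1}\alpha_b).\]
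Write $q=p^f$, and put $\alpha_1=0$. The map $b\mapsto\alpha_b$ is additive, so $D$ is a homogeneous polynomial of degree $f$ on $B\cong\Fp^f$. The polynomial $D^{(p-1)/2}$ has degree less than $f(p-1)$, so its values sum to $0$. If $D(b)$ were a square for all $b\neq1$, they would sum to $q-1=-1$. This proves the step.

\medskip

By Step 5, $G$ has a subgroup of index $2$, contrary to Lemma \ref{basic}. So there are no bad subgroups, and $Y$ is weakly $\F$-closed.
\end{proof}

\section{From Weak Closure to Normality}
\label{strong}

A weakly closed elementary abelian subgroup that is not normal leaves the following trace in its automizer. No parity assumption is made in this section.

\begin{defn}
Let $Y$ be an $\Fp$-space and let $G\leq\GL(Y)$. An \emph{obstruction} in $G$ consists of an elementary abelian $p$-subgroup $X\neq1$ of $G$, a $2$-element $t\in G$ inverting $X$, and $X\gen t$-invariant subspaces $Y_0<Y_1<Y$, such that
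\begin{enumerate}
\item $X$ and $t$ centralize $Y_0$, and $t$ inverts $Y_1/Y_0$; and
\item $|Y_1:Y_0|=|X|$, and $\Cent_{Y/Y_0}(x)=Y_1/Y_0$ for all $1\neq x\in X$.
\end{enumerate}
\end{defn}

\begin{prop}\label{obstruction}
Let $Y$ be a weakly $\F$-closed, elementary abelian subgroup of $P$. If $Y$ is not normal in $\F$ then $\Aut_\F(Y)$ contains an obstruction.
\end{prop}
\begin{proof}
This time call $Q\leq P$ \emph{bad} if $Q\cap Y$ is not $\Aut_\F(Q)$-invariant. Bad subgroups exist, since otherwise $Y$ would be normal by Lemma \ref{chain} and Alperin's fusion theorem. Let $n$ be the largest value of $|Q\cap Y|$ for bad $Q$.

\step{1}{If $|R\cap Y|>n$ then every $\F$-morphism $R\to P$ extends to $RY$.} Decompose the morphism by Alperin's fusion theorem. The first centric, radical subgroup used contains $R$, so is not bad, and it contains $Y$ by Lemma \ref{chain}. Its $\F$-automorphisms normalize $Y$, so the image of $R$ again meets $Y$ in more than $n$ elements. Continuing in this way, every automorphism used is defined on $Y$ and normalizes it.

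\medskip

Choose $Q$ of least order among the bad subgroups with $|Q\cap Y|=n$. Put $Y_1=Q\cap Y$ and $Y_2=\Norm_Y(Q)$. As $Y$ is weakly closed we have $Y\not\leq Q$, so $Y_2>Y_1$. By Step 1, every morphism defined on $\Norm_P(Q)$ extends to one that normalizes $Y$, so we may assume that $Q$ is fully normalized.

Let $\Gamma=\Aut_\F(Q)$, and let $\Omega$ be the set of $\Gamma$-conjugates of $Y_1$; these are elementary abelian normal subgroups of $Q$. For $y\in Y_2\setminus Y_1$, Step 1 and Lemma \ref{onepoint} show that $Y_1$ is the only fixed point of $\theta_y$ on $\Omega$. Choose $X=Y_1\gamma\neq Y_1$ in $\Omega$, and put $L=\gen{\theta_y,\theta_y^\gamma}$. The $L$-orbit of $Y_1$ has length $1$ modulo $p$, so it contains the unique fixed point $X$ of $\theta_y^\gamma$.

\step{2}{The structure of $Q$.} The automorphism $\theta_y$ centralizes $Y_1$ and $Q/Y_1$, and $\theta_y^\gamma$ centralizes $X$ and $Q/X$. So $Y_1X$ is $L$-invariant, hence bad, and $Q=Y_1X$ by minimality. As $X$ was arbitrary, $Q$ is the product of any two distinct members of $\Omega$.

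The subgroup $Y_0=Y_1\cap X$ is centralized by $L$ and by $Q$, and $\bar Q=Q/Y_0=\bar Y_1\times\bar X$ is elementary abelian. Any two distinct $L$-conjugates of $\bar Y_1$ are complementary in $\bar Q$. An element of $\bar X$ fixed by $\theta_y$ is fixed by $L$, so it also lies in the $L$-conjugate $\bar Y_1$ of $\bar X$, and is trivial. Thus $\theta_y-1$ is an isomorphism $\bar X\to\bar Y_1$. In the same way, $\theta_y^\gamma-1$ is an isomorphism $\bar Y_1\to\bar X$.

\step{3}{If $x\in X\setminus Y_0$ then $\Cent_{Y/Y_0}(x)=Y_1/Y_0$.} The centralizer contains $Y_1/Y_0$, and it is $X$-invariant because $X$ is abelian. Since $Q=Y_1X$, we have $\Cent_{Y/Y_1}(X)=Y_2/Y_1$. So if the centralizer were larger, we would have $[y,x]\in Y_0$ for some $y\in Y_2\setminus Y_1$. This contradicts Step 2, which holds for every such $y$.

\step{4}{Some element of $L$ inverts $\bar Q$.} Identify $\bar X$ with $\bar Y_1$ by means of $\theta_y-1$. The generators of $L$ then act on $\bar Q$ as
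\[ \begin{pmatrix}1&0\\1&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&\zeta\\0&1\end{pmatrix},\]
for some $\zeta\in\GL(\bar Y_1)$. So $L$ acts through $\SL_2(\Lambda)$, where $\Lambda=\Fp[\zeta]$. Every $L$-conjugate of $\bar Y_1$ is equal or complementary to $\bar Y_1$, so the upper right entry of every element of $L$ is zero or a unit.

Let $\mathfrak m$ be a maximal ideal of $\Lambda$. By Theorem \ref{classical}(i), the image of $L$ in $\SL_2(\Lambda/\mathfrak m)$ contains a quaternion group, which is irreducible. Hence some $u\in L$ has trace $\tau\in\mathfrak m$ and upper right entry $\beta\notin\mathfrak m$. Then $\beta$ is a unit. The upper right entry of $u^2=\tau u-1$ is $\tau\beta$, which is not a unit and so is zero. Thus $\tau=0$, and $u^2$ inverts $\bar Q$.

\medskip

Taking an odd power, we get a $2$-element $t\in L$ that inverts $\bar Q$. It lies in the stabilizer $\Gamma_0$ of $Y_1$ in $\Gamma$. Now $\Aut_{Y_2}(Q)$ centralizes $Y_1$ and $Q/Y_1$, so it lies in $\Orth_p(\Gamma_0)\leq\Aut_P(Q)$. Hence $t$ extends to $QY_2$, and then to $QY$ by Step 1. Its restriction to $Y$ centralizes $Y_0$, and inverts both $Y_1/Y_0$ and $\Aut_X(Y)$; so does the $2$-part of this restriction. By Step 3 we have $\Aut_X(Y)\cong X/Y_0$, which has order $|Y_1:Y_0|$, and we have an obstruction.
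\end{proof}

\section{Obstructions in $p$-Odd Groups}
\label{noobs}

This section is devoted to the following result.

\begin{prop}\label{noobstruction}
An irreducible, $p$-odd subgroup of $\GL(Y)$ contains no obstruction.
\end{prop}

Suppose that $G$ is such a group, with an obstruction $(X,t,Y_0,Y_1)$. Then $\Orth_p(G)=1$, and $Y$ is semisimple for every subnormal subgroup of $G$. Choose $S\geq X$, write $|X|=p^d$, and let $R$ be the Fitting subgroup of $G$, a $p'$-group. Define $Y_j$ for $j\geq2$ by $Y_j/Y_{j-1}=\Cent_{Y/Y_{j-1}}(X)$. Notice that $X$ is quadratic on $Y_1$, and that $\Cent_Y(x)\leq Y_1$ for $1\neq x\in X$.

\begin{lem}\label{layers}
Let $1\neq x\in X$.
\begin{enumerate}
\item For $j\geq1$ we have $\Cent_{Y/Y_{j-1}}(x)=Y_j/Y_{j-1}$. Hence $x-1$ embeds $Y_{j+1}/Y_j$ in $Y_j/Y_{j-1}$, and $t$ acts on $Y_j/Y_{j-1}$ as $(-1)^j$.
\item If $y\in Y_2\setminus Y_1$ then $Y_1=[y,X]+Y_0$.
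\item $b_x(Y)\leq d$.
\item If $Y=W\oplus W'$ as an $X$-module and $[W,X]\neq0$, then $X$ centralizes $W'$. If both summands are also $t$-invariant then $t$ centralizes $W'$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $j\geq2$ and $[y,x]\in Y_{j-1}$. For $x'\in X$ we have $[y,x',x]=[y,x,x']\in Y_{j-2}$. By induction $[y,x']\in Y_{j-1}$, so $y\in Y_j$. As $t$ inverts $x$, the resulting embeddings anticommute with $t$, and (i) follows. For (ii), the map $x\mapsto[y,x]+Y_0$ is an injective homomorphism from $X$ to $Y_1/Y_0$. For (iii), we have $b_x(Y)=c_x(Y/\Cent_Y(x))\leq c_x(Y/Y_0)=d$.

For (iv), suppose first that neither summand lies in $Y_1$. Choose $y\in W$ and $y'\in W'$, both in $Y_2\setminus Y_1$. By (ii) we have $[Y_1,X]\leq W\cap W'=0$. Since $t$ centralizes $Y_2/Y_1$, it now inverts $[y,X]$ and $[y',X]$. Both of these therefore equal $[Y_1,t]$, which has order $|X|$, and this is absurd. So one summand lies in $Y_1$. By (ii), $Y_1$ lies in the sum of $Y_0$ and the other summand. Both claims follow, because $X$ and $t$ centralize $Y_0$.
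\end{proof}

Both of our main cases will end with the next lemma.

\begin{lem}\label{real}
There are no subgroups $K\leq H\leq G$, with $S\cap K\neq1$, and $H$-invariant decomposition $Y=W\oplus W'$ such that
\begin{enumerate}
\item $H$ centralizes $W'$,
\item every element of order $p$ of $K$ is inverted in $H$, and
\item for each $s\in S$, either $K^s=K$ or $W^s\leq W'$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $s_1,\dots,s_r$ be a right transversal to $\Norm_S(K)$ in $S$. The group $H^{s_i}$ is faithful on $W^{s_i}$, and it centralizes $Y/W^{s_i}$ and every other $W^{s_j}$. So these groups generate their direct product. The product of the $(S\cap K)^{s_i}$ is a non-trivial normal subgroup of $S$, and so it contains an element of order $p$ of $\Z(S)$. This element can be inverted one coordinate at a time, contrary to Lemma \ref{basic}.
\end{proof}

\begin{lem}\label{cyclic}
If $[R,X]\neq1$ then $d=1$.
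\end{lem}
\begin{proof}
Suppose that $d\geq2$. Choose $X_0$ of index $p$ in $X$ with $K=[\Cent_R(X_0),X]\neq1$, and put $W=[Y,K]$. As $K=[K,X]$, no non-zero $K$-submodule of $W$ is centralized by $X$. By Lemma \ref{layers}(iv), $X$ centralizes $\Cent_Y(K)$.

Assume first that $Y=Y_2$. Then $[W,X_0,X_0]$ is a $K$-submodule of $W\cap Y_0$, so is zero, and $X_0$ is quadratic on $Y$. For $1\neq x\in X_0$, the subspace $[Y,x]+Y_0$ is centralized by $X_0$, and it has codimension $d\leq2(d-1)$ in $Y$. This contradicts Proposition \ref{quadbound}.

So there is $y\in Y_3\setminus Y_2$, and $x\mapsto[y,x]+Y_1$ embeds $X$ in $Y_2/Y_1$. By Lemma \ref{layers}(i), $Y_1=[Y_2,x]+Y_0$ for all $1\neq x\in X$. The non-zero $KX$-module $\Cent_W(X_0)$ lies in $Y_1$, so $X$ is quadratic on it, and $p=3$ by Theorem \ref{classical}(ii). Choose $u\in\Cent_W(X_0)$ with $Z=[u,X]\neq0$; then $|Z|=3$. Given $1\neq x\in X$, we can write $u\in[y',x]+Y_0$ with $y'\in Y_2\setminus Y_1$, and then
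\[ Z=[y',x,X]=[y',X,x]=[Y_1,x].\]
For $1\neq x\in X_0$, the space $[\Cent_W(x),X_0]$ is a $K$-submodule of $W\cap Y_0$, so $\Cent_Y(x)=\Cent_Y(X_0)$. If $v\in Y_1\setminus\Cent_Y(X_0)$, then $x\mapsto[v,x]$ therefore embeds $X_0$ in $Z$. Hence $d=2$.

As $(x-1)^3=0$, we have $Y=Y_3$. If $Y_3/Y_2$ had dimension $2$ then $Y_1=[Y,x,x]+Y_0$ would be centralized by $x$, which it is not. So $Y_3/Y_2$ has dimension $1$, and $\det t=-1$ by Lemma \ref{layers}(i). Since $p=3$, this contradicts Lemma \ref{basic}.
\end{proof}

\begin{lem}\label{fitting}
$X$ centralizes $R$.
\end{lem}
\begin{proof}
Suppose not. By Lemmas \ref{cyclic} and \ref{layers}(iii), $X=\gen x$, and $x$ has just one non-trivial Jordan block. If $1\neq K=[K,x]\leq R$, then $x$ acts non-trivially on every $K\gen x$-composition factor of $[Y,K]$. As $\dim[Y,x]\leq p-1$, parts (ii) and (iii) of Theorem \ref{classical} give the following.
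\begin{quote}
$(*)$ Either $[Y,K]$ is irreducible for $K\gen x$, or $p=3$ and it has exactly two composition factors, both of dimension $2$.
\end{quote}
Put $K_x=[R,x]$ and $W_x=[Y,K_x]$. Since $K_x$ is normal in $R$, the space $W_x$ is a sum of homogeneous components of $Y$ for $R$, and $\Cent_Y(K_x)$ is the sum of the others. The latter is centralized by $x$ and $t$.

\step{1}{$W_x$ is irreducible for $K_x\gen x$.} Let $V$ be the direct sum of the $RS$-composition factors of $Y$. It is semisimple for the subnormal subgroup $K_x\gen x$ of $RS$. If $W_x$ were reducible then, by $(*)$, $x$ would be quadratic on $V$ with $\dim[V,x]=2$. This contradicts Proposition \ref{quadbound}, applied to the image of $RS$ in $\GL(V)$.

\step{2}{If an $S$-conjugate $x'\neq x$ of $x$ commutes with $x$, then $W_{x'}\leq\Cent_Y(K_x)$.} If not then $W_x\cap W_{x'}\neq0$, and so $W_x=W_{x'}$ by Step 1. The group $A=\gen{x,x'}$ has order $p^2$.

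Suppose that $K=[\Cent_R(a),A]\neq1$ for some $a\in A$ outside $\gen x\cup\gen{x'}$. Both $x$ and $x'$ act non-trivially on $[Y,K]$, so both centralize $\Cent_Y(K)$. Then $a-1$ is a non-zero nilpotent endomorphism of the $K\gen x$-module $[Y,K]$. By $(*)$, $a$ is quadratic on $Y$ with $\dim[Y,a]=2$, contrary to Proposition \ref{quadbound}.

Hence every $A$-chief factor of $R$ is centralized by $x$ or by $x'$, and comparing orders gives $R=\Cent_R(x)\Cent_R(x')$. So $K_x=[\Cent_R(x'),x]$ is centralized by $x'$. By Step 1, $x'$ is trivial on $W_x=W_{x'}$, a contradiction.

\step{3}{All $S$-conjugates of $x$ commute.} Let $S_1$ be maximal among the subgroups of $S$ that contain $x$ and in which the conjugates of $x$ commute. Let $g\in\Norm_S(S_1)$. Then $x^g$ permutes the $S_1$-conjugates $x'$ of $x$. By Step 2 the sum of the spaces $W_{x'}$ is direct, and each has dimension at least $2$. Since $x^g$ has only one non-trivial block, it fixes each $x'$. So $x$ commutes with all of its $\Norm_S(S_1)$-conjugates, and $S_1=S$.

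\medskip

Now $K=X$, $H=X\gen t$ and $Y=W_x\oplus\Cent_Y(K_x)$ contradict Lemma \ref{real}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{noobstruction}]
By Lemma \ref{fitting}, $X$ acts faithfully on the product of the components of $G$. Let $L_1,\dots,L_m$ be the components that $X$ does not centralize, let $K$ be their product, and put $W=[Y,K]$ and $w_i=w(L_i)$. Then $K=[K,X]$ is normalized by $t$. By Lemma \ref{layers}(iv), $X$ and $t$ centralize $\Cent_Y(K)$, and $W$ is an indecomposable $KX$-module.

\step{1}{The class of each $K$-constituent of $W$ is fixed by $X$, and each $L_i$ acts non-trivially on that constituent.} Let $M$ be a homogeneous component of $W\otimes k$, and suppose that its stabilizer $X_0$ is proper in $X$. If $X_0\neq1$, then the $X$-translates of $\Cent_M(X_0)$ span a subspace of $Y_1\otimes k$ on which $X$ is not quadratic. If $X_0=1$, then $b_x(Y)\geq p^{d-1}\dim M>d$ for $1\neq x\in X$. Both are impossible, so $X$ normalizes $M$. If $K'$ is the product of an $X$-orbit of the $L_i$, then $W=[W,K']$ by indecomposability. So some member of the orbit acts non-trivially on $M$, and hence all do.

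\step{2}{If $K'\neq1$ is an $X$-invariant product of some of the $L_i$, and $X$ is not faithful on $K'$, then $K'$ is a single, linear component.} The $K'X$-module $\Cent_W(\Cent_X(K'))$ is non-zero and lies in $Y_1$, so $X$ is quadratic on it. By Step 1 and Lemma \ref{quadcomp}, every component of $K'$ is linear and normalized by $X$. If there were two, an element of $X$ centralizing neither would fail to be quadratic, by Lemma \ref{tensor}.

\step{3}{$X$ normalizes each $L_i$.} Suppose that the orbit of $L_1$ has length $p^s>1$, and let $K'$ be its product. By Step 2, $X$ is faithful on $K'$. As $X$ is abelian, $\Norm_X(L_1)$ is faithful on $L_1$, so $d\leq s+\max(w_1,2)$ by Lemma \ref{components}(iii).

Let $x\in X\setminus\Norm_X(L_1)$. Let $U$ be a $K'$-constituent of $W$, and let $r$ be given by Lemma \ref{steinberg} for the factor of $U$ that belongs to $L_1$. Then $x$ acts on $U$ as the cyclic shift on the $p$th tensor power of a space of dimension $v\geq2^{rp^{s-1}}\geq2rp^{s-1}$. So
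\[ b_x(U)=(v^p-v)/p\geq(p-1)v/2\geq(p-1)p^{s-1}r.\]
By (\ref{galois}) and Lemma \ref{layers}(iii), we get $(p-1)p^{s-1}w_1\leq s+\max(w_1,2)$. This is false if $w_1>1$. It is also false if $w_1=1$, since then $p\geq5$.

\step{4}{$m\leq2$.} Suppose that $m\geq3$. We claim that $d\leq w_1+w_2$. If $X$ is faithful on $L_1$ or on $L_2$, this follows from Lemma \ref{components}(iii). If not, then by Step 2 both are linear and $X$ is faithful on $L_1L_2$, and the same lemma applies.

As $X$ is not the union of three proper subgroups, some $x\in X$ centralizes none of $L_1$, $L_2$ and $L_3$. Apply Lemmas \ref{tensor} and \ref{steinberg}, and then (\ref{galois}), to an $L_1L_2L_3$-constituent of $W$. We get $b_x(Y)>w_1+w_2\geq d$, a contradiction.

\step{5}{Every element of order $p$ of $K$ is inverted in $K\gen t$.} The endomorphism ring of the $KX$-module $W$ is finite and local, so its unit group is soluble. Hence every component $L$ of $G$ other than the $L_i$ centralizes $W$, and so $[Y,L]\leq\Cent_Y(K)$. As $t$ centralizes $\Cent_Y(K)$, it commutes with $L$. By Lemma \ref{basic}, $t$ cannot induce a transposition on the set of components, so by Step 4 it normalizes each $L_i$.

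Since $t$ inverts $X$, Lemma \ref{components}(ii) shows that $X$ induces inner automorphisms on $L_i$. So $t$ inverts an element of order $p$ in some Sylow $p$-subgroup $A_i$ of $L_i$. We claim that it inverts $\Omega_1(A_i)$. This is clear if $A_i$ is cyclic. Otherwise $L_i$ is linear with $w_i$ odd, so the $2$-element $t$ induces an element of $\PGL_2(p^{w_i})$. It normalizes $A_i\cong\mathbb F_{p^{w_i}}$ and acts on it as a scalar, which must be $-1$. The step now follows from Sylow's theorem.

\medskip

By Steps 1 and 5, the $L_i$ are exactly the components $L$ with $[Y,L]=W$, and all the others have $[Y,L]\leq\Cent_Y(K)$. So for $s\in S$, either $K^s=K$ or $W^s\leq\Cent_Y(K)$. Taking $H=K\gen t$, we contradict Lemma \ref{real}.
\end{proof}

\section{Theorems \ref{oddorder}, \ref{selfnorm} and \ref{local}}
\label{final}

\begin{proof}[Proof of Theorem \ref{local}]
Any subgroup of $Y$ that is invariant under $G=\Aut_\F(Y)$ is normal in $\Norm_\F(J(P))$. So $Y$ is elementary abelian and $G$ is irreducible on it; in particular $\Orth_p(G)=1$. Since $Y$ is normal in $P$, the group $\Aut_P(Y)$ is a Sylow $p$-subgroup of $G$, and every element of its normalizer extends to an element of $\Aut_\F(P)$. Hence $G$ is $p$-odd. By Proposition \ref{weakclosure}, $Y$ is weakly $\F$-closed, and by Propositions \ref{obstruction} and \ref{noobstruction} it is normal in $\F$.
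\end{proof}

\begin{proof}[Proof of Theorem \ref{oddorder}]
We use induction on $|P|$, and may assume that $P\neq1$. Then $J(P)\neq1$, so $\Norm_\F(J(P))$ has a minimal normal subgroup, and $\Orth_p(\F)\neq1$ by Theorem \ref{local}. By Theorem \ref{soluble}, the system $\F/\Orth_p(\F)$ satisfies our hypothesis, so it is $p$-soluble. Hence so is $\F$, and the remaining claims follow from Theorem \ref{soluble}.
\end{proof}

The group $G$ that Theorem \ref{soluble} now provides has $\Norm_G(P)/\Z(P)\cong\Aut_\F(P)$. So the systems in Theorem \ref{oddorder} are exactly the fusion systems of $p$-odd groups, whose composition factors are restricted by Theorem \ref{gnt}.

\begin{proof}[Proof of Theorem \ref{selfnorm}]
By Theorem \ref{oddorder} and the last remark, $\F=\F_P(G)$ with $\Norm_G(P)=P$. A simple quotient of $G$ also has a self-normalizing Sylow $p$-subgroup, and this subgroup is abelian by Theorem \ref{gnt}. By Burnside's transfer theorem the quotient has order $p$. So the focal subgroup $P\cap G'$ is proper in $P$. If $p\geq5$ then $G$ is soluble, by \cite[Theorem 1.1]{gmn}.
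\end{proof}

We finish with examples that mark the limits of these results.

\begin{example}
Let $\F$ be the $3$-fusion system of $A_9$, so that $|\Out_\F(P)|=2$. A minimal normal subgroup of $\F$ would be abelian and strongly closed, and would contain $\Z(P)$. It would then contain all elements of $P$ of cycle type $3^3$, and these do not all commute. So $\Orth_3(\F)=1$, and the conclusion of Theorem \ref{oddorder} can fail as soon as $\Out_\F(P)$ has order $2$. For $p=2$, the system of $A_6$ has $\Out_\F(P)=1$ and $\Orth_2(\F)=1$.
\end{example}

\begin{example}\label{qdexample}
Let $H=\SL_2(3)\wr C_3$, let $V_1$, $V_2$ and $V_3$ be the natural modules for the three factors of its base group, and put
\[ V=(V_1\otimes V_2)\oplus(V_2\otimes V_3)\oplus(V_3\otimes V_1).\]
If $S$ is a Sylow $3$-subgroup of $H$ then $\Norm_H(S)=S\times\Z(H)$, and $\Z(H)$ is the kernel of the action on $V$. So $V\rtimes(H/\Z(H))$ has a self-normalizing Sylow $3$-subgroup. Its fusion system is not $Qd(3)$-free.
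\end{example}

\begin{example}
The second claim of Theorem \ref{selfnorm} fails for $p=3$. Let $H$ be the extension of $\PSL_2(27)$ by a field automorphism of order $3$, and let $V$ be a faithful $\mathbb F_3H$-module. Then $V\rtimes H$ has a self-normalizing Sylow $3$-subgroup, but the automizer of $V$ in its fusion system is not soluble.
\end{example}

\end{document}
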